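\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\usepackage[hmargin=.9in,vmargin=.8in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\Uh}{\widehat{\cU}}
\newcommand{\bbR}{{\mathbb R}}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\pagestyle{plain}

\title{Renaming and involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $n$ is not a prime power, then $n$ asynchronous processes which read and write shared memory can choose distinct names from a set of size $2n-2$. However, the best general bound on the number of steps this takes has been $O(n^{q+5})$, where $q$ is the largest prime power dividing $n$. We show that $O(n)$ steps suffice, which is optimal. The proof rests on a sign-reversing involution without fixed points, defined by splitting and merging blocks in a pruned family of ordered set partitions. The involution yields a Lipschitz map which the processes can evaluate after logarithmically many rounds of averaging. The same averaging procedure lets any $k$ processes choose names from a set of size $2k-1$ in $O(k)$ steps without knowing $k$, so that adaptive renaming can be optimal in names and in steps at once. We close with some open problems.
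\end{abstract}

\section{Introduction}

Consider a collection of processes, each having a different positive integer as its {\em identifier}. They all run the same deterministic program, and they communicate through registers which any of them may read or write. A {\em step} is one atomic read or write of one register. As is customary, local computation is free and there is no limit on the size of a register. An adversary decides which processes {\em participate} and how their steps are interleaved. An algorithm is {\em wait-free} if every process finishes after finitely many of its own steps whatever the others do. Its {\em step complexity} is the largest number of steps that one process can take. All algorithms in this paper are wait-free.

Let $[n]=\{1,2,\dots,n\}$. In the {\em $M$-renaming} problem for $n$ processes there are at most $n$ participants, with arbitrarily large identifiers, and they must output distinct elements of $[M]$. Attiya et al.~\cite{abdpr} introduced the problem, and it is classical that $M=2n-1$ can be achieved. Whether one more name can be saved is a question of number theory. We count $1$ as a prime power.

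\begin{thm}[\cite{hs,cr1,cr2}]
There is a $(2n-2)$-renaming algorithm for $n$ processes if and only if $n$ is not a prime power.\hfill\qed
\end{thm}

This case is known as {\em hard renaming}, and the original existence proof gave no bound on its complexity. Attiya, Casta\~neda, Herlihy, and Paz~\cite{achp} obtained the first one. Their algorithm uses $O(n^{q+3})$ rounds of immediate snapshots, and so $O(n^{q+5})$ steps, where $q$ is the largest prime power dividing $n$. Note that $q$ can be as large as $n/2$. Kozlov~\cite{k1,k2,k3} reduced the main part of the algorithm to three rounds, or $O(n^2)$ steps, when $6$ divides $n$ and for certain other $n$. The known lower bound is linear. Our main result closes this gap for every $n$.

\begin{thm}
\label{hard}
If $n$ is not a prime power, then there is a $(2n-2)$-renaming algorithm for $n$ processes with step complexity $O(n)$.
\end{thm}

An algorithm is {\em adaptive} if its names and its number of steps are bounded in terms of the actual number $k$ of participants, which the processes do not know. Here $2k-1$ names are necessary~\cite{gmrt}, as are $\Omega(k)$ steps~\cite{aagg}. Afek and Merritt~\cite{am} achieved $2k-1$ names with $O(k^2)$ steps. Attiya and Fouren~\cite{af} used $6k-1$ names and $O(k\log k)$ steps. Chlebus and Kowalski~\cite{ck} reached $O(k)$ steps with fewer than $8k$ names, and with $2k-1$ names if $k$ is known in advance. On the way to Theorem~\ref{hard} we will see that the two lower bounds can be met simultaneously.

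\begin{thm}
\label{adaptive}
There is an algorithm in which any $k$ participants, not knowing $k$, output distinct elements of $[2k-1]$ after $O(k)$ steps each.
\end{thm}

In both algorithms the only expensive part is a standard preliminary reduction of the identifiers. If these are at most $N$ to begin with, then $O(\log^5N)$ steps are enough.

Our method comes from the work of Benedetti and Sagan~\cite{bs} on antipodes. Takeuchi's formula expresses an antipode as an alternating sum, typically over ordered set partitions, and they remove the cancellation by an involution which either splits one element off a block or merges it back. In their simplest example, the involution acts on all ordered partitions of $[n]$ and has one fixed point. That fixed point can be regarded as the obstruction to hard renaming. We will discard some of the partitions, by a rule which only looks at the relative order of the elements in an initial segment, in such a way that splitting and merging cancel {\em everything} that is left. This is done in Section~\ref{inv}. In Section~\ref{map} the involution is turned into a Lipschitz map which stays away from the diagonal of $\bbR^n$. Section~\ref{avg} shows how processes can quickly agree, to high precision, on a point at which to evaluate such a map. The proof of Theorem~\ref{adaptive}, which needs the averaging but not the involution, is in Section~\ref{ada}, and that of Theorem~\ref{hard} is in Section~\ref{har}. The last section contains open problems.

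Several other ideas are borrowed. The use of an integer relation among binomial coefficients is due to Casta\~neda and Rajsbaum~\cite{cr2}. Kozlov~\cite{k1,k2} studied the graph on ordered partitions given by splitting and merging, and showed that perfect matchings in such graphs lead to protocols. These protocols are built from immediate snapshots, and every implementation of those that we know can take a linear number of ordinary snapshots~\cite{bg}. Passing to a Lipschitz map is what lets us avoid them. Topological relatives of this map, without quantitative bounds, appear in work on Tverberg's theorem~\cite{aks}. Finally, another topological proof that hard renaming is solvable has just been given in~\cite{new}.

\section{The pruned ordered set partitions}
\label{inv}

In this section and the next, $n$ is a fixed integer which is not a prime power, so $n\ge6$. An {\em ordered partition} of a set $J$ is a sequence $\pi=(B_1,\dots,B_l)$ of disjoint nonempty {\em blocks} with union $J$. Its sign is $(-1)^l$, and its {\em prefixes} are the sequences $(B_1,\dots,B_i)$ for $0\le i\le l$. The empty sequence, $\epsilon$, is the only ordered partition of $\emptyset$. We often write small sets without braces or commas, and use $B+x$ for $B\cup\{x\}$.

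Suppose $x\in J$ and $\{x\}$ is not the last block of $\pi$. If $x$ lies in a block $B$ with $|B|\ge2$, then we can {\em split} $B$ into the two consecutive blocks $\{x\},B\setminus\{x\}$. If $\{x\}$ is a block, then we can {\em merge} it with the next block. Following~\cite{k2}, either operation is called the {\em flip} at $x$. It reverses sign and is undone by a second flip at $x$. For example, flipping $(25,3,146)$ at $4$ gives $(25,3,4,16)$, while flipping it at $3$ gives $(25,1346)$.

A {\em pruning} is a family $\cU$ of ordered partitions of proper subsets of $[n]$ such that
\begin{enumerate}
\item $\epsilon\in\cU$, and every prefix of a member of $\cU$ is in $\cU$, and
\item $\cU$ is preserved by all order-preserving bijections between subsets of $[n]$.
\end{enumerate}
For $\rho\in\cU$, let $\hat\rho$ be the ordered partition of $[n]$ obtained by appending the unused elements as a last block. Put $\Uh=\{\hat\rho : \rho\in\cU\}$.

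\begin{thm}
\label{involution}
There is a pruning $\cU$ and an involution $\iota:\Uh\to\Uh$ without fixed points such that $\iota(\pi)$ is a flip of $\pi$ for all $\pi\in\Uh$.
\end{thm}

The proof needs three lemmas. By the second condition, the signed count of a pruning is an integer combination of binomial coefficients. So we first choose a combination which vanishes and has small coefficients.

\begin{lem}
\label{numbers}
For some $m\le n-1$ there are integers $c_1,\dots,c_m$ and nonnegative integers $f_0,\dots,f_m$ with $f_0=1$ and $f_m=0$ such that, for all $j\in[m]$,
$$
f_{j-1}+f_j=c_j\binom nj,\qquad f_{j-1}\le j\binom nj,\qquad 1\le c_j\le j+1.
$$
Furthermore, $c_j=1$ if $j\le2$, and $c_j\le2$ if $j\le4$.
\end{lem}
\begin{proof}
For $n=6$ take $(c_1,\dots,c_4)=(1,1,2,2)$ and $(f_0,\dots,f_4)=(1,5,10,30,0)$. From now on $n\ge10$.

Let $d_0=n$, and for $k\in[n-1]$ let $d_k$ be the greatest common divisor of $\binom n1,\dots,\binom nk$ and $r_k=d_{k-1}/d_k$. Write $v_p$ for the $p$-adic valuation and let $v=v_p(n)$. Since $v_p(n-l)=v_p(l)$ for $0<l<p^v$, we have $v_p\binom ni=v-v_p(i)$ for $1\le i\le p^v$. It follows that $r_k=p$ if $k>1$ is a power of the prime $p$ which divides $n$, and $r_k=1$ otherwise. In particular $r_k\le k$. Also $d_k=1$ once $k\ge q$, where $q\le n/2$ is the largest prime power dividing $n$.

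We choose the numbers for $j=1,2,\dots$ in turn, writing $k=n-j$. Suppose that $f_{j-1}$ is positive and divisible by $d_k$, as is true for $j=1$. The greatest common divisor of $\binom nj$ and $d_{k-1}$ is $d_k$. So the integers $c$ for which $d_{k-1}$ divides $c\binom nj-f_{j-1}$ form a residue class modulo $r_k$. Let $c_j$ be the least one making this difference nonnegative, and let $f_j$ be the difference. Then $c_j\ge1$ and
\begin{equation}
\label{small}
0\le f_j<r_k\binom nj.
\end{equation}
We stop, with $m=j$, as soon as $f_j=0$. This happens by $j=n-1$, since then $f_j$ is a multiple of $n$ which is less than $n$.

If $j<n/2$, then $d_{k-1}=1$ and induction gives $c_j=1$ and $f_j=\binom{n-1}{j}$. All the claims are clear for these $j$, which include every $j\le4$. If $j\ge n/2$, then~\eqref{small} for $j-1$ gives
$$
f_{j-1}<r_{k+1}\binom n{j-1}=\frac{r_{k+1}}{k+1}\,j\binom nj\le j\binom nj,
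\qquad\text{and so}\qquad
c_j<\frac{r_{k+1}}{k+1}\,j+r_k.
$$
When $r_k\le2$ the last expression is at most $j+2$. Otherwise $k\ge3$ is odd, so $r_{k+1}\le2$ and the expression is at most $2j/(k+1)+k$. This is again at most $j+2$ because $j\ge k$. Thus $c_j\le j+1$.
\end{proof}

Next we decide which last blocks will be allowed. Regard any family of sets as a graph, where $B$ is adjacent to $B+x$ for $x\notin B$. Call a set {\em odd} if its size is odd. A {\em fractional matching} of a graph is an assignment of nonnegative weights to its edges with sum at most $1$ at each vertex. The {\em deficiency} of a vertex is $1$ minus this sum.

\begin{lem}
\label{blocks}
For each $j\in[m]$ there are disjoint families $\cA$ and $\cE$ of nonempty subsets of $[j]$ such that $\cA$ contains all singletons and the following hold.
\begin{enumerate}
\item[(a)] For every odd $B\in\cA$, the graph $\cA\setminus\{B\}$ has a perfect matching.
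\item[(b)] The graph $\cA\cup\cE$ has a fractional matching whose deficiencies sum to $c_j$, vanish except at odd members of $\cA$, and are at least $\min(1,c_j/j)$ at every singleton.
\end{enumerate}
\end{lem}
\begin{proof}
Write $c=c_j$ and $R=\{2,\dots,\min(c,j)\}$. Let $a^+=a+1$ for $a<j$, and $j^+=2$. Put $Z=\{aa^+ : a\in R\}$. The bounds in Lemma~\ref{numbers} ensure that these are $|R|$ distinct two-element subsets of $\{2,\dots,j\}$. Let $Y$ consist of the other two-element subsets of $\{2,\dots,j\}$. If $c=j+1$, then $j\ge5$ and so $\{2,4\}\in Y$. Define
$$
\cA=\{a : a\in[j]\}\cup\{1a : 2\le a\le j\}\cup Y\cup\{1ab : ab\in Y\},
\qquad
\cE=\{1ab : ab\in Z\},
$$
except that we also put $\{2,3,4\}$ in $\cE$ when $c=j+1$.

For (a), match $a$ with $1a$ for $a\ge2$, and $ab$ with $1ab$ for $ab\in Y$. This misses only the singleton $1$. To miss $a$ instead, match $1a$ with $1$. To miss $1ab$, match $1a$ with $1$ and $ab$ with $a$.

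For (b), start with the following matching. For $a\ge2$, the set $1a$ is matched with $1aa^+$ if $a\in R$, and with $a$ if not. Each $ab\in Y$ is matched with $1ab$. If $c=j+1$, then rematch $\{2,4\}$ with $\{2,3,4\}$. Exactly the singletons and $\{1,2,4\}$ are now missed, and we are done with this case.

If $c\le j$, then our matching misses exactly the singletons from $[c]$. We claim that for any $c$-element set $S\subseteq[j]$ there is a matching which misses exactly the singletons from $S$. Pair off the elements $r\in[c]\setminus S$ with the elements $s\in S\setminus[c]$, and make one change for each pair.
\begin{enumerate}
\item If $r=1$, then match $1s$ with $1$.
\item If $r\ge2$ and $rs\in Y$, then match $1s$ with $1rs$, and $rs$ with $r$.
\item If $r\ge2$ and $rs\in Z$, then $s=r^+$ since $s\notin R$. Match $1s$ with $1rs$, and $1r$ with $r$.
\end{enumerate}
In each case $r$ becomes matched, $s$ becomes unmatched, and no other vertex changes status. Different pairs involve different vertices, so the claim holds. Averaging over all $S$ gives deficiency $c/j$ at each singleton and $0$ elsewhere.
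\end{proof}

We can now define the pruning. For $J\subset[n]$ with $1\le|J|\le m$, let $\cA_J$ and $\cE_J$ be the images of the families in Lemma~\ref{blocks} under the order-preserving bijection $[\,|J|\,]\to J$. When $|J|\le m$, let $\cO_J$ be the set of ordered partitions $(B_1,\dots,B_l)$ of $J$ such that $B_i\in\cA_{B_1\cup\dots\cup B_i}$ for all $i$. For $B\in\cA_J\cup\cE_J$ define the {\em class}
$$
C(J,B)=\{(\rho,B) : \rho\in\cO_{J\setminus B}\}.
$$
Let $\cU$ be the disjoint union of $\{\epsilon\}$ and all the classes. Since $\cO_J$ is the union of the $C(J,B)$ with $B\in\cA_J$ whenever $J\ne\emptyset$, this is a pruning.

Call an element of $\cO_J$ {\em simple} if all its blocks are singletons, except that the last block may be any odd set. Note that every ordered partition of $J$ into singletons belongs to $\cO_J$ and is simple. The next lemma says that the fixed point of a split-merge involution can be put wherever we will need it.

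\begin{lem}
\label{critical}
If $\rho\in\cO_J$ is simple, then there is an involution on $\cO_J$ whose only fixed point is $\rho$ and whose two-cycles are all flips.
\end{lem}
\begin{proof}
We induct on $|J|$, the case $J=\emptyset$ being trivial. A flip in $\sigma$ is also a flip in $(\sigma,B)$. So by induction, deleting from $C(J,B)$ any one element $(\sigma,B)$ with $\sigma$ simple leaves a set which can be paired off by flips.

Let $B_0$ be the last block of $\rho$, and take a perfect matching of $\cA_J\setminus\{B_0\}$. For each matched pair $B,B+x$ choose a partition $\omega$ of $J\setminus(B+x)$ into singletons, and form the two-cycle consisting of
\begin{equation}
\label{horizontal}
(\omega,x,B)\in C(J,B)\qquad\text{and}\qquad(\omega,B+x)\in C(J,B+x).
\end{equation}
These two-cycles and $\rho$ use one element of each class in $\cO_J$, always of the form just described. So the remaining elements can be paired off within their classes.
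\end{proof}

\begin{proof}[Proof of Theorem~\ref{involution}]
If $\rho,\rho'\in\cU$ differ by a flip, then so do $\hat\rho$ and $\hat\rho'$. The latter also differ by a flip if $\rho'=(\rho,x)$. So it suffices to pair off $\cU$ by moves of these two kinds.

Form a graph $H$ whose vertices are $\{\epsilon\}$ and the classes, with the following edges.
\begin{enumerate}
\item[(i)] $C(J,B)$ is joined to $C(J,B+x)$ whenever both exist and $x\notin B$.
\item[(ii)] $C(J,B)$ is joined to $C(J+x,x)$ whenever $|J|<m$, $x\notin J$, and $B\in\cA_J$ is odd.
\item[(iii)] $\{\epsilon\}$ is joined to $C(x,x)$ for all $x\in[n]$.
\end{enumerate}
Each edge comes from a move between elements of its two endpoints. For (i) use~\eqref{horizontal}. For (ii) use $(\omega,B)$ and $(\omega,B,x)$, where $\omega$ partitions $J\setminus B$ into singletons. For (iii) use $\epsilon$ and $(x)$. In every case, deleting the last block of the element chosen from a class leaves a simple partition. By Lemma~\ref{critical}, we will be done if $H$ has a perfect matching.

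Color $C(J,B)$ by the parity of $|J|-|B|$, and color $\{\epsilon\}$ odd. This shows that $H$ is bipartite. By Hall's theorem it is therefore enough to find a fractional matching with all deficiencies zero. Put
$$
\phi_j=\frac{f_{j-1}}{j\binom nj}\qquad\text{for } j\in[m+1].
$$
Lemma~\ref{numbers} gives $\phi_1=1/n$, $\phi_{m+1}=0$ and, for $j\in[m]$,
$$
j\phi_j+(n-j)\phi_{j+1}=c_j,\qquad \phi_j\le\min(1,c_j/j).
$$
For each $J$ of size $j$, weight the edges (i) by the fractional matching of Lemma~\ref{blocks}(b). Let $e(B)$ be the deficiency of $B$ in that matching, reduced by $\phi_j$ if $B$ is a singleton. The $e(B)$ are nonnegative, vanish except at odd members of $\cA_J$, and sum to $(n-j)\phi_{j+1}$. In particular they are all zero if $j=m$. Give weight $e(B)/(n-j)$ to each of the $n-j$ edges (ii) leading from $C(J,B)$ to a larger set, and weight $1/n$ to each edge (iii). Then each class $C(J,x)$ receives a total of exactly $\phi_{|J|}$ from smaller sets, and so the weights at every vertex sum to $1$.
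\end{proof}

To illustrate, when $n=6$ the pruning uses sets of size at most four, and the involution accounts for the identity
$$
1-\binom61+\binom62-2\binom63+2\binom64=0.
$$
The assumption on $n$ cannot be dropped. If $n$ is a power of $p$, then the signed count of any pruning is congruent to $1$ modulo $p$.

\section{A map avoiding the diagonal}
\label{map}

We now give the involution a geometric form. A {\em node} is a pair $(j,T)$ with $j\in T\subseteq[n]$. The nodes of $\pi=(B_1,\dots,B_l)$ are the pairs $(j,B_1\cup\dots\cup B_i)$ with $j\in B_i$, and we write $N(\pi)$ for the set of them. For instance, $N((2,13))=\{(2,2),(1,123),(3,123)\}$. These sets are the simplices of the standard chromatic subdivision~\cite{hs,k1}. Fix $\cU$ and $\iota$ as in Theorem~\ref{involution}. A {\em certificate} is a set of nodes of one of two kinds:
\begin{enumerate}
\item $N(\rho)$, where $\rho\notin\cU$ is an ordered partition of a proper subset of $[n]$ all of whose proper prefixes are in $\cU$, or
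\item $N(\pi)\cap N(\iota(\pi))$, where $\pi\in\Uh$.
\end{enumerate}

\begin{lem}
\label{certificate}
For every ordered partition $\pi$ of $[n]$, the set $N(\pi)$ contains exactly one certificate, and this is a nonempty proper subset of $N(\pi)$. Every certificate of the second kind contains a node of the form $(j,[n])$.
\end{lem}
\begin{proof}
We have $N(\rho)\subseteq N(\pi)$ precisely when $\rho$ is a prefix of $\pi$. So $N(\pi)$ contains no certificate of the first kind if $\pi\in\Uh$, and exactly one otherwise. That one is nonempty because $\epsilon\in\cU$.

Now suppose $\sigma\in\Uh$ and $\iota(\sigma)$ is the flip of $\sigma$ at $x$. The flip changes the node of $x$ and no other, so the corresponding certificate $F$ has $n-1$ nodes. The last block of $\sigma$ has an element $j\ne x$, giving $(j,[n])\in F$. If $F\subseteq N(\pi)$, then $F$ determines the partition obtained by deleting $x$ from $\pi$. It also determines the first block $B$ of that partition whose nodes $(j,T)$ have $x\in T$. In $\pi$, the element $x$ either shares a block with $B$ or forms a singleton just before $B$. Hence $\pi$ is $\sigma$ or $\iota(\sigma)$. So $N(\pi)$ contains exactly one certificate of the second kind if $\pi\in\Uh$, and none otherwise.
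\end{proof}

All Lipschitz constants will be with respect to the maximum norm, and $z_+$ denotes $\max(z,0)$. A vector is {\em supported on} $D$ if its coordinates outside $D$ are zero.

\begin{thm}
\label{umap}
There is a $6$-Lipschitz map $u:[0,1]^n\to[-2,2]^n$ with the following properties.
\begin{enumerate}
\item[(a)] If $w_j=0$, then $u_j(w)=0$.
\item[(b)] Let $\theta:D\to D'$ be an order-preserving bijection between proper subsets of $[n]$. Suppose $w$ and $w'$ are supported on $D$ and $D'$, with $w'_{\theta(j)}=w_j$ for $j\in D$. Then $u_{\theta(j)}(w')=u_j(w)$ for $j\in D$.
\item[(c)] If $\max_j w_j=1$, then $\max_j u_j(w)-\min_j u_j(w)\ge 1/(4n)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\gamma=1/(2n)$. For nonempty $T\subseteq[n]$ put
$$
\gap_T(w)=\min_{j\in T}w_j-\max_{j\notin T}w_j,
$$
where an empty maximum is zero. The sets with positive gap form a chain. Let $\pi(w)$ be the ordered partition of $[n]$ whose unions $B_1\cup\dots\cup B_i$ are $[n]$ and the sets with gap greater than $\gamma$. Give each node $(j,T)$ the weight
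$$
\lambda_{j,T}(w)=\Bigl(\min\bigl(\{\gap_T(w)-\gamma\}\cup\{\gamma-\gap_S(w) : j\in S\subsetneq T\}\bigr)\Bigr)_+.
$$
This is a $2$-Lipschitz function with values in $[0,1]$. If it is positive, then $T$ is the smallest set containing $j$ with gap greater than $\gamma$, and so $(j,T)\in N(\pi(w))$. For a certificate $F$, let $\mu_F(w)$ be the least weight of a node in $F$. Say that $F$ {\em involves} $j$ if it has a node with first coordinate $j$. Define
$$
u_j(w)=\sum_{T\ni j}\lambda_{j,T}(w)\;-\;2\sum_{F\text{ involves }j}\mu_F(w).
$$
Only nodes of $\pi(w)$ have positive weight. So, by Lemma~\ref{certificate}, each sum has at most one nonzero term and can be replaced by a maximum. This gives the range of $u$ and its Lipschitz constant.

If $w_i=0$, then every node $(j,T)$ with $i\in T$ has weight zero, and (a) follows. In the situation of (b), the same remark shows that only nodes with $T\subseteq D$ contribute to $u(w)$. By Lemma~\ref{certificate}, only certificates of the first kind contribute. The map $\theta$ preserves the weights of these nodes, and it preserves these certificates because $\cU$ is a pruning. This proves (b).

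For (c), list the coordinates of $w$ in decreasing order and append a zero. Two consecutive terms differ by at least $1/n$, so some $T$ has gap at least $2\gamma$. Choose $j\in T$ with $w_j$ least. Every $S$ with $j\in S\subsetneq T$ has gap at most zero, whence $\lambda_{j,T}(w)\ge\gamma$. Let $F$ be the certificate in $N(\pi(w))$ and let $\mu=\mu_F(w)$. Then $u_j(w)\ge\gamma-2\mu$. A node of least weight in $F$ gives a coordinate of $u(w)$ equal to $-\mu$. Since $F\ne N(\pi(w))$, there is an index not involved in $F$, and it gives a nonnegative coordinate. So the difference in (c) is at least $\max(\gamma-\mu,\mu)\ge\gamma/2$.
\end{proof}

\section{Exchanges and averaging}
\label{avg}

We turn to algorithms. Any execution can be extended, with no new participants, until all participants have finished. So in proving correctness we may assume that they do finish. We will use two published results. The first one shrinks the identifiers.

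\begin{thm}[\cite{ma}; see also \cite{af}]
\label{grid}
There is an algorithm in which any $k$ participants, not knowing $k$, output distinct elements of $[k(k+1)/2]$ after $O(k)$ steps each.\hfill\qed
\end{thm}

The second is the following special case of the limited-use snapshot of Aspnes, Attiya, Censor-Hillel, and Ellen.

\begin{thm}[\cite{aace}]
\label{snapshot}
Processes with distinct identifiers in $[N]$, where $N\ge2$ is known, can implement a linearizable array in which each process may update its own entry once and may scan the whole array. Each operation takes $O(\log^3N)$ steps.\hfill\qed
\end{thm}

In an {\em exchange}, each process taking part submits one value, tagged with its identifier, and receives a set of submitted values. This set must include its own value, and any two sets received must be comparable under inclusion. An update followed by a scan is an exchange, but we need a version in which $N$ is unknown. This is obtained by doubling, in a way familiar from adaptive algorithms, together with a simple form of the max registers of~\cite{aac}.

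\begin{lem}
\label{exchange}
There is an implementation of an exchange which takes $O(\log^4N)$ steps whenever all identifiers are at most $N\ge2$. The processes need not know $N$.
\end{lem}
\begin{proof}
For each {\em level} $\ell\ge1$ take a flag, an array with $2^\ell$ entries as in Theorem~\ref{snapshot}, and a complete binary tree of registers with leaves $1,\dots,2^\ell$. To {\em publish} a set $Y$, a process writes $Y$ in leaf $|Y|$, which marks that leaf, and then marks its ancestors from the bottom up. To {\em consult} the tree, a process returns $\emptyset$ if the root is unmarked. Otherwise it walks down, going to the right child whenever that is marked, and returns the set in the leaf it reaches. A consultation which starts after $Y$ has been published reaches a marked leaf numbered at least $|Y|$.

A process with identifier $i$ starts at the least level $\ell$ with $i\le2^\ell$. At level $\ell$ it acts as follows.
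\begin{enumerate}
\item For each $h<\ell$, it sets the flag of level $h$ and then consults the tree of level $h$.
\item It updates its entry in the array of level $\ell$ with the union of its own value and the sets just found. It scans the array, and lets $Y$ be the union of the entries.
\item It publishes $Y$ at level $\ell$ and then reads the flag of level $\ell$. If the flag is not set it returns $Y$, and otherwise it moves to level $\ell+1$.
\end{enumerate}
The sets $Y$ formed at level $\ell$ only contain values of processes with identifiers at most $2^\ell$. They form a chain because the array is linearizable. So a consultation returns a superset of every set published at that level before it began.

Suppose that one process returns $Y$ at level $h$ and another returns $Y'$ at level $\ell>h$. The first published $Y$ before finding the flag of level $h$ unset. The second set this flag before consulting that tree. Hence $Y\subseteq Y'$, and we have an exchange.

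The flag of level $h$ is first set by a process which started above level $h$. So no process goes beyond level $\lceil\log_2N\rceil$, and each level costs $O(\log^3N)$ steps.
\end{proof}

We can now describe the {\em averaging procedure}, which uses a fresh exchange in each round. In round $0$ the processes exchange their identifiers, and the set which a process receives is called its {\em view}. The views form a chain. From then on, each process holds a set $D$ of identifiers and a {\em time} $t_j$ for each $j\in D$. After round $0$, the set $D$ is its view and all its times equal $|D|$.

In each later round the processes exchange what they hold. A process replaces $D$ by the union of the sets it receives. For each $j$ in the new $D$, it looks at all the values of $t_j$ it received, and defines its new $1/t_j$ to be the mean of the largest and smallest of their reciprocals. A process may stop after any round.

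Taking midpoints is the standard method for approximate agreement; see, for example,~\cite{als}. The important feature here is that a process which has not heard of $j$ expresses no opinion about $t_j$. For a participant $j$, let $s(j)$ be the size of the smallest view containing $j$.

\begin{lem}
\label{average}
Suppose that a process holds $D$ and $(t_j)_{j\in D}$ after round $r$, and let $s=|D|$.
\begin{enumerate}
\item[(a)] The set $D$ is one of the views and contains the identifier of the process.
\item[(b)] We have $s(j)\le t_j\le s$ for $j\in D$, and $s(j)\ge s+1$ for $j\notin D$.
\item[(c)] There is a $j\in D$ with $t_j=s$. For each positive integer $b$, at most $b$ indices $j$ have $t_j<b+1$.
\item[(d)] If $j\in D$ and some process holds a time $t'_j$ after round $r'\ge r$, then $|1/t_j-1/t'_j|\le2^{-r}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since the views form a chain, (a) and (b) follow by induction on $r$. An element $j$ of $D$ which is in no smaller view has $s(j)=s$, and so $t_j=s$. If $t_j<b+1$, then $j$ lies in the largest view of size at most $b$. This gives (c).

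For (d), fix $j$ and let $[\alpha,\beta]$ be the smallest interval containing all the values of $1/t_j$ held after some round. The nonempty sets of such values received in the next round form a chain, so they have a common element $v$. All the new values therefore lie in $[(\alpha+v)/2,(v+\beta)/2]$. Thus the intervals for successive rounds are nested and each is at most half as long as its predecessor. The first is contained in $[0,1]$.
\end{proof}

\section{Adaptive renaming}
\label{ada}

In this section the times are used to lay out disjoint intervals on the real line, and each process takes an integer from one of its own intervals. Let
$$
h(z)=\min\bigl(1,(2-2|z|)_+\bigr)\qquad\text{and}\qquad\eta_b=\frac1{2b^3}.
$$
So $h(z)=1$ for $|z|\le1/2$, and $h(z)=0$ for $|z|\ge1$. Given $D$ and the times, assign to each $j\in D$ and each positive integer $b$ the length
$$
L(j,b)=(1+\eta_b)\,h(t_j-b).
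$$
Put $L(j,b)=0$ for $j\notin D$. The {\em layout} consists of intervals $I(j,b)$ of these lengths placed end to end, starting at $0$, in increasing order of $b$ and, for equal $b$, in increasing order of $j$.

For example, suppose $D=\{1,2\}$ with $t_1=3/2$ and $t_2=2$. The intervals of positive length are
$$
I(1,1)=[0,3/2],\qquad I(1,2)=[3/2,41/16],\qquad I(2,2)=[41/16,29/8].
$$
Process $1$ could take the name $1$ or $2$, and process $2$ would take $3$.

The algorithm for process $i$ is as follows. It runs the averaging procedure, and stops after the first round $r$ for which $2^r\ge64|D|^7$. It chooses an integer $b$ with $|t_i-b|\le1/2$, so that $1\le b\le|D|$ and $I(i,b)$ has length $1+\eta_b$. Finally, it outputs an integer in $I(i,b)$ whose distance from each endpoint is at least $\eta_b/2$.

\begin{thm}
\label{fast}
If there are $k$ participants, then this algorithm gives them distinct names in $[2k-1]$, and each of them takes part in at most $7\log_2k+8$ exchanges.
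\end{thm}
\begin{proof}
The bound on exchanges holds because $|D|\le k$. Consider a process $i$ which stops after round $r$ holding a set $D$ of size $s$. The sum $\sum_b h(t_j-b)$ is at most $2$ for every $j\in D$, and it equals $1$ when $t_j$ is an integer. By Lemma~\ref{average}(c), the latter happens at least once, and for each $b$ at most $b$ of the lengths $L(j,b)$ are nonzero. So the total length of the layout is at most
$$
2s-1+\sum_{b\ge1}b\,\eta_b=2s-1+\frac{\pi^2}{12}<2s.
$$
Hence the name of $i$ lies in $[2s-1]\subseteq[2k-1]$.

Now let another process $i'$ stop after round $r'$, and use primes for its data. We may assume $D\subseteq D'$. Then $r\le r'$, for otherwise $i$ would already have met the stopping condition in round $r'$. We compare the two layouts for $b\le s$. If $j\in D'\setminus D$, then $t'_j\ge s+1$ by Lemma~\ref{average}(b), so $L'(j,b)=0=L(j,b)$. If $j\in D$, note that $y\mapsto h(1/y-b)$ is Lipschitz with constant $2(b+1)^2\le8s^2$, since it vanishes for $1/y\ge b+1$. So Lemma~\ref{average}(d) gives
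$$
|L(j,b)-L'(j,b)|\le12s^2\,2^{-r}.
$$
Let $I(i,b)$ be the interval from which $i$ took its name. Adding at most $s^2$ of these inequalities, we see that corresponding endpoints of $I(i,b)$ and $I'(i,b)$ differ by at most
$$
12s^4\,2^{-r}<\frac1{4s^3}\le\frac{\eta_b}2.
$$
Thus the name of $i$ is in the interior of $I'(i,b)$. The name of $i'$ is in the interior of a different interval of the same layout, so the names are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adaptive}]
First use Theorem~\ref{grid} to obtain identifiers which are at most $k^2$. Then run the algorithm above, with exchanges implemented by Lemma~\ref{exchange}. The number of steps is $O(k)+O(\log^5(2k))=O(k)$.
\end{proof}

\section{Hard renaming}
\label{har}

We again assume that $n$ is not a prime power. In the {\em weak symmetry breaking} problem there are at most $n$ participants, each outputs $0$ or $1$, and both outputs must occur if all $n$ participate. We solve it by evaluating the map $u$ of Theorem~\ref{umap} at a point built from the times. For $t\in\bbR^n$ define
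$$
w_j(t)=\Bigl(1-2\bigl(t_j-\min_l t_l\bigr)\Bigr)_+,\qquad
\kappa_j(t)=\min\bigl(1,\,2(t_j-n+1)_+\bigr).
$$
So $w$ picks out the earliest processes, while $\kappa$ picks out processes so late that they must have heard of everyone. The late processes will be responsible for balancing the outputs of the others. Put
$$
\beta(t)=\frac{\sum_j u_j(w(t))}{\max\bigl(1,\sum_j\kappa_j(t)\bigr)},\qquad
g_j(t)=u_j(w(t))-\beta(t)\kappa_j(t).
$$

\begin{lem}
\label{signs}
The map $g$ is $10n^2$-Lipschitz. If some coordinate of $t$ equals $n$, then
$$
\max_j g_j(t)\ge\frac1{16n^2}\qquad\text{and}\qquad\min_j g_j(t)\le-\frac1{16n^2}.
$$
\end{lem}
\begin{proof}
The maps $w$, $u\circ w$, and $\kappa$ have Lipschitz constants $4$, $24$, and $2$. So $|\beta|\le2n$, and $\beta$ has Lipschitz constant $24n+4n^2\le8n^2$. Hence $g$ has Lipschitz constant $24+8n^2+4n\le10n^2$.

Suppose $t_z=n$. Then $\kappa_z=1$, and so $\sum_j g_j=0$. Let $\delta=\max_j|g_j|$. If $\min_l t_l>n-1/2$, then every $\kappa_j$ equals $1$, and any two coordinates of $u(w(t))$ differ by at most $2\delta$. Otherwise $w_z=0$, so $g_z=-\beta$ by Theorem~\ref{umap}(a). In that case $|\beta|\le\delta$ and all coordinates of $u(w(t))$ lie in $[-2\delta,2\delta]$. Since $\max_j w_j=1$, Theorem~\ref{umap}(c) gives $\delta\ge1/(16n)$ in both cases. The coordinates of $g$ sum to zero, so there is one of each sign with absolute value at least $\delta/n$.
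\end{proof}

\begin{thm}
\label{wsb}
Weak symmetry breaking for $n$ processes can be solved with $O(\log n)$ exchanges.
\end{thm}
\begin{proof}
Each process runs the averaging procedure through round $r=\lceil\log_2(200n^6)\rceil$. Suppose it then holds a set $D$ of size $s$. It relabels $D$ as $[s]$, preserving order. Let $a$ be its own label. If $s=n$, it computes $g_a(t)$. If $s<n$, it computes $w_1,\dots,w_s$ from the times it holds, puts $w_{s+1}=\dots=w_n=0$, and computes $u_a(w)$. It outputs $1$ if the number computed is positive, and $0$ otherwise.

Suppose that all $n$ processes participate. Only the order of their identifiers matters from here on, so we call them $1,\dots,n$. The largest view is $[n]$, and a process with this view ends up holding a full vector of times $t^*$. By Lemma~\ref{average}(c), some coordinate of $t^*$ equals $n$.

Now consider any process $i$, and extend its times to a vector $\tilde t\in\bbR^n$ by putting $\tilde t_j=t^*_j$ for $j\notin D$. We claim that the number which $i$ computes is $g_i(\tilde t)$. This is clear if $s=n$. If $s<n$, then Lemma~\ref{average}(b) shows that $\tilde t_j\le s$ for $j\in D$ and $\tilde t_j\ge s+1$ for $j\notin D$. So $\kappa_i(\tilde t)=0$, the vector $w(\tilde t)$ is supported on $D$, and its coordinates there are the ones computed by $i$. The claim now follows from Theorem~\ref{umap}(b).

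All times are at most $n$, so Lemma~\ref{average}(d) gives $|\tilde t_j-t^*_j|\le n^22^{-r}$ for all $j$. Therefore
$$
|g_i(\tilde t)-g_i(t^*)|\le10n^4\,2^{-r}<\frac1{16n^2}.
$$
By Lemma~\ref{signs}, the process at which $g(t^*)$ is largest outputs $1$, and the process at which it is smallest outputs $0$.
\end{proof}

It remains to combine our two algorithms, which is done by the reduction of Gafni, Rajsbaum, and Herlihy~\cite{grh}.

\begin{proof}[Proof of Theorem~\ref{hard}]
Use Theorem~\ref{grid} to obtain identifiers which are at most $n^2$, and then use Theorem~\ref{wsb} to divide the participants into two groups. Their sizes satisfy $k_0+k_1\le n$ and $k_0,k_1\le n-1$. Each group runs its own copy of the algorithm in Theorem~\ref{fast}. A process obtaining the name $\nu$ outputs $\nu$ if it is in group $0$, and $2n-1-\nu$ if it is in group $1$. The outputs of group $0$ lie between $1$ and $2k_0-1\le2n-3$. Those of group $1$ lie between $2n-2k_1\ge2$ and $2n-2$. These ranges are disjoint since $2k_0-1<2n-2k_1$. There are $O(\log n)$ exchanges, so by Lemma~\ref{exchange} the number of steps is $O(n)+O(\log^5n)=O(n)$.
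\end{proof}

Omitting the appeal to Theorem~\ref{grid} in the two proofs gives the following.

\begin{cor}
If all identifiers are at most $N$, where $N\ge2$, then $k$ participants can choose distinct names in $[2k-1]$ in $O(\log^5N)$ steps. If $n\le N$ is not a prime power, then the same bound holds for $(2n-2)$-renaming of $n$ processes.\hfill\qed
\end{cor}

With at most $n$ participants, our algorithms use only finitely many registers. We finish by recalling why no such algorithm can be sublinear when the identifiers are unbounded. The argument is that of Chlebus and Kowalski; see~\cite{aagg} for a more general lower bound.

\begin{prop}[\cite{ck}]
For any $M$, an $M$-renaming algorithm for $n$ processes which uses finitely many registers has step complexity at least $n-1$.
\end{prop}
\begin{proof}
We keep an infinite pool of processes and schedule it in stages. At each stage, pass to an infinite subset whose members are all about to do the same thing: output a given name, read a given register, or write to a given register. Let them all do so. In the case of a write, remove one member from the pool, let it write last, and never schedule it again. The contents of the memory after each stage depend only on the removed processes. So the removed processes together with any finite part of the pool form a valid execution.

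If the common action in one of the first $n-1$ stages were an output, then at most $n-2$ removed processes and two members of the pool would give an execution with a repeated name. Thus each of these stages is a step. The processes removed in them, together with one member of the pool, give the desired execution.
\end{proof}

\section{Future work and open problems}

The step complexity of hard renaming is now known up to a constant factor. But there are other resources which we have not tried to save, and they suggest the following questions.

\begin{enumerate}
\item Our involution is obtained by rounding a fractional matching in a graph of exponential size. This costs nothing in the usual model, but it means that we have no polynomial bound on the local computation in Theorem~\ref{hard}. Can the pruning and the involution be chosen so that $\iota(\pi)$ is computable in polynomial time? A rule as explicit as those in~\cite{bs} would be especially welcome.

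\item Theorem~\ref{fast} uses $O(\log k)$ exchanges. Is this number necessary for a namespace of size $2k-1$?

\item We have used registers which have many writers and hold long messages. Do Theorems~\ref{hard} and~\ref{adaptive} remain true for registers whose length is logarithmic in the identifiers? Does Theorem~\ref{hard} hold for registers with a single writer?
\end{enumerate}

\end{document}
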